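\documentclass[10pt,a4paper]{amsart}
\usepackage[left=3.3cm,right=3.3cm,top=4cm,bottom=3.5cm]{geometry}
\usepackage{amsmath,amsthm,amssymb,mathrsfs,esint,enumitem}
\usepackage[colorlinks,linkcolor=blue,citecolor=blue]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{df}[thm]{Definition}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\A}{\mathbb{A}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\Le}{\mathscr{L}}
\newcommand{\Lop}{\mathcal{L}}
\newcommand{\RNn}{\mathbb{R}^{N\times n}}
\newcommand{\id}{\,\mathrm{d}}

\begin{document}

\title[Partial regularity by mollification]{Partial regularity for $\omega$-minimizers of quasiconvex functionals by mollification}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We give a short proof of Z.~Li's theorem that $BV$ $\omega$-minimizers of strongly quasiconvex functionals of linear growth are partially $C^1$ under a Dini condition on $\omega$, with the same modulus of continuity for the gradient. The excess decay comes from comparing the $\omega$-minimizer with its own mollification. Neither a harmonic approximation nor a Caccioppoli inequality is needed. The same decay estimate gives Li's second theorem, on partial H\"older continuity in the subquadratic case.
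\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

Let $\Omega\subset\R^n$ be bounded and open, and let $1\le p<2$. This paper is about maps $u\colon\Omega\to\R^N$ that minimize
\[
\mathscr F(u,\Omega)=\int_\Omega F(Du)
\]
on small balls, up to an error governed by a function $\omega$ of the radius. The integrand $F\colon\RNn\to\R$ is strongly quasiconvex and has $p$-growth. We write $X=W^{1,p}$ if $p>1$ and $X=BV$ if $p=1$, and $X_c$ for the compactly supported maps in $X$. For $p=1$ the integral includes the usual contribution of the singular part of $Du$, see \eqref{eq:measure}.

\begin{df}\label{df:min}
A map $u\in X_{loc}(\Omega,\R^N)$ is an \emph{$\omega$-minimizer} of $\mathscr F$ with constant $R_0>0$ if
\begin{equation}\label{eq:min}
\int_{B}F(Du)\le\int_{B}F(Du+D\varphi)+\omega(R)\int_{B}\bigl(1+|Du+D\varphi|^p\bigr)
\end{equation}
for all balls $B\Subset\Omega$ of radius $R<R_0$ and all $\varphi\in X_c(B,\R^N)$.
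\end{df}

Only compactly supported variations are required, so every $\omega$-minimizer in the sense of \cite{Li22} satisfies this definition. The conditions on $\omega$ are the following.
\begin{enumerate}[label=($\boldsymbol\omega$\textbf{\arabic*}),leftmargin=3\parindent,itemsep=.2em]
\item\label{o1} $\omega\colon[0,\infty)\to[0,1]$ is nondecreasing and $\omega(t)\to\omega(0)=0$ as $t\to0$.
\item\label{o2} For some $\beta\in(0,1)$, the quotient $\omega(t)/t^{2\beta}$ is nonincreasing on $(0,\infty)$.
\item\label{o3} $\Xi_{\frac12}(\rho)<\infty$ for $\rho>0$, where $\Xi_s(\rho):=\int_0^\rho\omega(t)^s\,t^{-1}\id t$.
\end{enumerate}
With $E_p(z):=(1+|z|^2)^{p/2}-1$ and constants $L,\ell>0$, the conditions on $F$ are:
\begin{enumerate}[label=(\textbf{H\arabic*}),leftmargin=3\parindent,itemsep=.2em]
\item\label{h1} $|F(z)|\le L(1+|z|^p)$ for all $z\in\RNn$;
\item\label{h2} $F-\ell E_p$ is quasiconvex;
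\item\label{h3} $F\in C^2(\RNn)$.
\end{enumerate}

\begin{thm}\label{thm:main}
Let $p=1$ and assume \textup{\ref{h1}--\ref{h3}} and \textup{\ref{o1}--\ref{o3}}. For every $\omega$-minimizer $u\in BV_{loc}(\Omega,\R^N)$ of $\mathscr F$ there is a relatively closed $\Le^n$-null set $S_u\subset\Omega$ such that $u\in C^1(\Omega\setminus S_u,\R^N)$. For every $\alpha\in(0,1)$, a constant multiple of $\rho\mapsto\rho^\alpha+\Xi_{\frac12}(\rho)$ is, locally in $\Omega\setminus S_u$, a modulus of continuity of $Du$.
\end{thm}

This is the main theorem of \textsc{Li} \cite{Li22}. It is stated there under the stronger assumptions $F\in C^{2,1}_{loc}$ and $\Xi_{\frac14}<\infty$, and an argument for the present ones is sketched in \cite[\S4.7]{Li22}. If \ref{o1} holds and $\omega(t)\le at^{2\beta'}$ with $\beta'\in(0,1)$, the theorem applies with $\min\{1,at^{2\beta'}\}$ in place of $\omega$ and gives $u\in C^{1,\beta'}_{loc}(\Omega\setminus S_u,\R^N)$.

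The second theorem of \cite{Li22} drops \ref{o2} and \ref{o3}, at the price of a uniform control of $F''$:
\begin{enumerate}[label=(\textbf{H4}),leftmargin=3\parindent]
\item\label{h4} There is a nondecreasing $\nu\colon[0,\frac12]\to[0,\infty)$ with $\lim_{t\to0}\nu(t)=0$ such that, whenever $|y|\le\frac12(1+|z|)$,
\[
|F''(z)|\le L(1+|z|)^{p-2},\qquad |F''(z+y)-F''(z)|\le(1+|z|)^{p-2}\,\nu\Bigl(\frac{|y|}{1+|z|}\Bigr).
\]
\end{enumerate}

\begin{thm}\label{thm:holder}
Let $1<p<2$ and assume \textup{\ref{h1}--\ref{h3}}, \textup{\ref{h4}} and \textup{\ref{o1}}. For every $\omega$-minimizer $u\in W^{1,p}_{loc}(\Omega,\R^N)$ of $\mathscr F$ there is a relatively closed $\Le^n$-null set $S_u'\subset\Omega$ such that $u\in C^{0,\alpha}_{loc}(\Omega\setminus S'_u,\R^N)$ for all $\alpha\in(0,1)$.
\end{thm}

The arXiv version of \cite{Li22} assumes the first bound in \ref{h4} together with $|F''(z_1)-F''(z_2)|\le L|z_1-z_2|(1+|z_1|+|z_2|)^{p-3}$ for all $z_1,z_2$. This implies \ref{h4} with $\nu(t)=Lt$. We impose the second bound only on nearby pairs, because otherwise letting $|z_1|\to\infty$ forces $F''\equiv0$. The integrand $E_p$ satisfies \ref{h4}.

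\medskip
Partial regularity under quasiconvexity began with \textsc{Evans} \cite{Eva86}. It was extended by \textsc{Acerbi} and \textsc{Fusco} \cite{AF87}, to subquadratic growth by \textsc{Carozza}, \textsc{Fusco} and \textsc{Mingione} \cite{CFM98}, and to linear growth by \textsc{Gmeineder} and \textsc{Kristensen} \cite{GK19}. For $\omega$-minimizers with $p>1$ see \cite{DGG00,DK02,DGK05}.

The proof of Theorem~\ref{thm:main} in \cite{Li22} follows \cite{GK19} and combines a Caccioppoli inequality with a harmonic approximation. The latter uses Ekeland's principle, fractional traces on well chosen spheres and the $L^q$ theory of two Dirichlet problems. A second round of estimates, based on Gehring's lemma, then improves the modulus of continuity from $\Xi_{\frac14}$ to $\Xi_{\frac12}$. The alternative route in \cite[\S4.7]{Li22} keeps the Caccioppoli inequality and adds a compactness lemma and a Sobolev--Poincar\'e inequality of modular type. Later work retains the harmonic approximation. \textsc{B\"arlin}, \textsc{Gmeineder}, \textsc{Irving} and \textsc{Kristensen} \cite{BGIK} give a direct version of it for $p>1$, based on $L^q$ theory and Sobolev's embedding. \textsc{Irving}, \textsc{Li} and \textsc{Rai\c{t}\u{a}} \cite{ILR26} use it, with a modular Sobolev--Poincar\'e inequality, for minimizers of linear growth under constant rank constraints.

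\medskip
Our proof uses none of these tools. Subtract an affine map from $u$ and rescale, to get a map $v$ on the unit ball with small excess $\gamma^2$. Let $w$ be the mollification of $v$ at a small fixed scale $\delta$. We show that
\[
\sup_{B_{1/2}}|\nabla^2w|\le C\gamma\qquad\text{and}\qquad\int_{B_{1/4}}E_p(Dv-\nabla w)\le C\delta\gamma^2,
\]
with $C$ \emph{independent of $\delta$}. The first bound holds because $v$ almost solves the linearised system, so that $w$ solves it with an error that is small in $C^n$. The second comes from one comparison of $v$ with a map equal to $w$ on $B_{1/4}$. Its factor $\delta$ takes the place of the gain of integrability in the earlier proofs. With $\delta=\sigma^{n+2}$, the excess on $B_\sigma$ is then at most $C\sigma^2\gamma^2$. The error $\omega$ enters to the first power, so a single iteration gives the modulus $\Xi_{\frac12}$.

Several ingredients are borrowed. Smoothing by convolution was used for excess decay by \textsc{Schoen} and \textsc{Simon} \cite{SS82} for currents, and by \textsc{Anzellotti} and \textsc{Giaquinta} \cite{AG88} for \emph{convex} integrands; see \cite{Sch14} for almost minimizers of convex integrals in $BV$. Lemma~\ref{lem:EL} is the approximate harmonicity of \cite{DGG00,DGK05}. The cut-off in Proposition~\ref{prop:approx} is that of \cite{Eva86}, but it is used only once, on an annulus selected by De Giorgi's slicing argument. That proposition is a quantitative relative of the strong convergence of blow-ups, by which \textsc{Evans} and \textsc{Gariepy} \cite{EG87} avoided the Caccioppoli inequality for $p\ge2$. The normalised excess is taken from \cite{FM08,Li22}. The contribution of this paper is the pair of bounds above for quasiconvex integrands, and the observation that they suffice.

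\medskip
Section~\ref{sec:pre} collects standard facts on measures and linear systems, and Section~\ref{sec:aux} the estimates for the integrands. Section~\ref{sec:Du} contains the decay estimate and the proof of Theorem~\ref{thm:main}. Theorem~\ref{thm:holder} is deduced in Section~\ref{sec:u}.

\section{Preliminaries}\label{sec:pre}

\subsection{Basic notation}
Balls are open, $B_r=B(0,r)$, and $\fint_B$ is the integral divided by $\Le^n(B)$. We fix a smooth kernel $\zeta\ge0$ with compact support in $B_1$ and integral $1$. We put $\zeta_\delta=\delta^{-n}\zeta(\cdot/\delta)$ and $v_\delta=v*\zeta_\delta$. A continuous integrand $G$ is \emph{quasiconvex} if $\int(G(z+\nabla\varphi)-G(z))\id x\ge0$ for all $z\in\RNn$ and $\varphi\in C_c^\infty(\R^n,\R^N)$. It is then convex on every line with a rank-one direction \cite[Theorem~5.3]{Dac08}.

The two theorems are treated together. We always assume \ref{h1}--\ref{h3} and \ref{o1}, and also \ref{h4} if $p>1$. For $p=1$ we fix $m>0$ and call $A\in\RNn$ \emph{admissible} if $|A|\le m$. For $p>1$ every matrix is admissible. Until Subsection~\ref{ss:iteration}, the positive constants $c,C$ depend only on $n,N,p,L,\ell,F$ and, if $p=1$, on $m$.

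\subsection{Functionals defined on measures}
Let $G$ be Lipschitz, and let $\mu=\mu^a\Le^n+\mu^s$ be the Lebesgue decomposition of a finite $\RNn$-valued measure. We define the measure
\begin{equation}\label{eq:measure}
G(\mu):=G(\mu^a)\Le^n+G^\infty\Bigl(\frac{\mathrm d\mu^s}{\mathrm d|\mu^s|}\Bigr)|\mu^s|,\qquad G^\infty(z):=\limsup_{t\to\infty}\frac{G(tz)}t .
\end{equation}
For instance, $E_1(\mu)=E_1(\mu^a)\Le^n+|\mu^s|$. For $p=1$ the integrand $F$ is Lipschitz by \eqref{eq:Fprime} below, so the definition applies to it. Functions are identified with absolutely continuous measures. When $p>1$, the word ``measure'' stands for an $L^p$ function. The elementary inequalities of Section~\ref{sec:aux} extend to measures, as one sees by treating the two parts in \eqref{eq:measure} separately. Since $E_p$ is convex and $E_1$ is $1$-Lipschitz, Jensen's inequality gives
\begin{equation}\label{eq:jensen}
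E_p(\mu*\zeta_\varepsilon)\le E_p(\mu)*\zeta_\varepsilon .
\end{equation}

We use Reshetnyak's continuity theorem \cite[Theorem~2.39]{AFP00}: if finite vector measures $\theta_j$ converge weakly$^*$ to $\theta$ on an open set $U$ and $|\theta_j|(U)\to|\theta|(U)$, then $\int_Ug(\frac{\mathrm d\theta_j}{\mathrm d|\theta_j|})\id|\theta_j|\to\int_Ug(\frac{\mathrm d\theta}{\mathrm d|\theta|})\id|\theta|$ for every continuous function $g$ on the unit sphere. It has the following well-known consequence.

\begin{lem}\label{lem:usc}
If $G$ is Lipschitz and $\varphi\in BV_c(B_1,\R^N)$, then, as $\varepsilon\to0$,
\[
\int_{B_1}E_1(\nabla\varphi_\varepsilon)\to\int_{B_1}E_1(D\varphi),\qquad\limsup\int_{B_1}G(\nabla\varphi_\varepsilon)\le\int_{B_1}G(D\varphi).
\]
\end{lem}

\begin{proof}
The measures $(\Le^n,D\varphi_\varepsilon)$ converge weakly$^*$ on $B_1$ to $(\Le^n,D\varphi)$, whose total variation is $\Le^n+E_1(D\varphi)$. By \eqref{eq:jensen} and lower semicontinuity, the total masses converge. This is the first claim. Put $g(t,z)=|t|G(z/|t|)$ for $t\ne0$ and $g(0,z)=G^\infty(z)$. This function is positively $1$-homogeneous. On the unit sphere it is bounded and upper semicontinuous, hence a decreasing limit of continuous functions. Reshetnyak's theorem for these functions, followed by monotone convergence, gives the second claim.
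\end{proof}

\subsection{An interior estimate for elliptic systems}
The following classical estimate is all the linear theory we need.

\begin{lem}\label{lem:linear}
Let $\A$ be a symmetric bilinear form on $\RNn$ with $|\A|\le C$ and $\A[b\otimes\xi,b\otimes\xi]\ge c|b|^2|\xi|^2$ for all $b\in\R^N$, $\xi\in\R^n$. Put $\Lop w=-\operatorname{div}(\A\nabla w)$. Then every $w\in C^\infty(\overline{B}_{3/4},\R^N)$ satisfies
\[
\sup_{B_{1/2}}\bigl(|\nabla w|+|\nabla^2w|\bigr)\le C\bigl(\|\nabla w\|_{L^1(B_{3/4})}+\|\Lop w\|_{C^n(B_{3/4})}\bigr).
\]
\end{lem}

\begin{proof}
The symbol of $\Lop$ is a symmetric matrix bounded below by $c|\xi|^2$. By Plancherel's theorem,
\[
\|g\|_{H^{s+1}}\le C\bigl(\|\Lop g\|_{H^{s-1}}+\|g\|_{H^{s-1}}\bigr)\qquad\text{for }g\in C_c^\infty(\R^n,\R^N),\ s\in\R .
\]
Fix $\eta_{-n},\dots,\eta_{n+2}\in C_c^\infty(B_{3/4})$, all equal to $1$ on $B_{1/2}$, with $\eta_s=1$ near the support of $\eta_{s+1}$. The difference $\Lop(\eta_{s+1}w)-\eta_{s+1}\Lop w$ is a first order operator with smooth compactly supported coefficients applied to $\eta_sw$. Hence
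\[
\|\eta_{s+1}w\|_{H^{s+1}}\le C\bigl(\|\Lop w\|_{C^n(B_{3/4})}+\|\eta_sw\|_{H^s}\bigr),\qquad s=-n,\dots,n+1 .
\]
We may assume that $w$ has mean zero on $B_{3/4}$. Then the embedding $L^1\subset H^{-n}$ and Poincar\'e's inequality give $\|\eta_{-n}w\|_{H^{-n}}\le C\|\nabla w\|_{L^1(B_{3/4})}$. The embedding $H^{n+2}\subset C^2$ concludes the proof.
\end{proof}

\section{Auxiliary results for the integrands}\label{sec:aux}

\subsection{The reference integrand}
The function $E_p$ is convex in $z$, and it is concave and increasing as a function of $|z|^2$. For $t\ge0$ it satisfies
\begin{gather}
c\min\{|z|^p,|z|^2\}\le E_p(z)\le\min\{|z|^p,|z|^2\},\label{eq:E1}\\
E_p(tz)\le\max\{t,t^2\}E_p(z),\qquad E_p(z+y)\le2E_p(z)+2E_p(y).\label{eq:E2}
\end{gather}
By \eqref{eq:E1}, we have $|z|\le C\gamma^{-1}E_p(z)$ if $|z|\ge\gamma$ and $0<\gamma\le1$. Thus, for any ball $B$ and any measure $\mu$,
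\begin{equation}\label{eq:E3}
\int_B|\mu|\le\gamma\Le^n(B)+\frac C\gamma\int_BE_p(\mu),\qquad0<\gamma\le1 .
\end{equation}

\begin{lem}\label{lem:moll}
If $v\in X(B_1,\R^N)$ and $0<\delta<\frac14$, then
\[
\int_{B_{1/2}}E_p\Bigl(\frac{v-v_\delta}\delta\Bigr)\le\int_{B_1}E_p(Dv).
\]
\end{lem}

\begin{proof}
If $v$ is smooth on $B_{3/4}$ and $x\in B_{1/2}$, then
\[
\frac{|v(x)-v_\delta(x)|}{\delta}\le\int_0^1\!\!\int_{B_1}|\nabla v(x-t\delta y)|\,\zeta(y)\id y\id t .
\]
Jensen's inequality and Fubini's theorem bound the left-hand side of the claim by $\int_{B_{3/4}}E_p(\nabla v)$. For general $v$, apply this to $v_\varepsilon$ and let $\varepsilon\to0$, using \eqref{eq:jensen} and Fatou's lemma.
\end{proof}

\subsection{The shifted integrand}
By \ref{h2} and the convexity of $E_p$, the integrand $F$ is convex in each matrix entry. Comparing its partial derivatives at $z$ with difference quotients of step $\pm(1+|z|)$ and using \ref{h1}, we find
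\begin{equation}\label{eq:Fprime}
|F'(z)|\le C(1+|z|)^{p-1}.
\end{equation}
For an admissible matrix $A$ we set
\begin{equation}\label{eq:G}
\lambda:=1+|A|,\qquad G(z):=\frac{F(A+\lambda z)-F(A)-\lambda F'(A)\cdot z}{\lambda^p},\qquad\A:=G''(0).
\end{equation}

\begin{lem}\label{lem:G}
The following hold with constants independent of the admissible matrix $A$.
\begin{enumerate}[label=\textup{(\alph*)}]
\item\label{Ga} $|G(z)|\le CE_p(z)$ and $|\A|\le C$.
\item\label{Gb} For each $\kappa\in(0,1)$ there is $K_\kappa\ge1$ such that $|G'(z)-\A z|\le\kappa|z|+K_\kappa E_p(z)$ for all $z$.
\item\label{Gc} $\int_{B_1}E_p(D\varphi)\le C\int_{B_1}G(D\varphi)$ for all $\varphi\in X_c(B_1,\R^N)$.
\item\label{Gd} $\A[b\otimes\xi,b\otimes\xi]\ge c|b|^2|\xi|^2$ for all $b\in\R^N$, $\xi\in\R^n$.
\end{enumerate}
\end{lem}

\begin{proof}
We have $G(0)=0$, $G'(0)=0$ and, by \eqref{eq:Fprime}, $|G'(z)|\le C(1+|z|)^{p-1}$. The second derivative $G''(z)=\lambda^{2-p}F''(A+\lambda z)$ is bounded for $|z|\le\frac12$ and continuous at $0$, both uniformly in $A$. For $p=1$ this holds because $|A|\le m$, and for $p>1$ it follows from \ref{h4}. Now \ref{Ga} follows from \eqref{eq:E1}, with Taylor's formula for $|z|\le\frac12$ and the bound on $G'$ otherwise. Next, there is $r_\kappa>0$ such that $|G'(z)-\A z|\le\kappa|z|$ for $|z|\le r_\kappa$. For $|z|\ge r_\kappa$ we have $|G'(z)|+|\A z|\le C(1+|z|)\le K_\kappa E_p(z)$. This proves \ref{Gb}.

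Let $H$ be obtained from $E_p$ as $G$ is from $F$, so that
\[
H(z)=\lambda^{2-p}\int_0^1(1-t)E_p''(A+t\lambda z)[z,z]\id t .
\]
Differentiation shows that $E_p''(y)[z,z]$ is at least $(p-1)(1+|y|)^{p-2}|z|^2$ if $p>1$, and at least $(1+|y|)^{-3}|z|^2$ if $p=1$. Moreover, $1+|A+t\lambda z|\le\lambda(1+t|z|)$, and $\int_0^1(1-t)(1+t|z|)^{-3}\id t=\frac1{2(1+|z|)}$. In both cases we obtain
\[
H(z)\ge c(1+|z|)^{p-2}|z|^2\ge cE_p(z).
\]
The integrand $G-\ell H$ is quasiconvex and vanishes at $0$. This gives \ref{Gc} for smooth $\varphi$. The general case follows by mollifying $\varphi$, using strong convergence in $W^{1,p}$ if $p>1$ and Lemma~\ref{lem:usc} if $p=1$. Finally, $G-\ell H$ is rank-one convex and $H''(0)[z,z]\ge c|z|^2$, which gives \ref{Gd}.
\end{proof}

The next lemma says that, under small bounded perturbations, $G$ behaves like the quadratic form $\frac12\A$.

\begin{lem}\label{lem:exp}
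Let $\kappa\in(0,1)$, $0<\gamma\le\kappa/K_\kappa$ and $M\ge1$. On a ball $B\subset B_1$, let $\mu$ be a measure with $\int_BE_p(\mu)\le M\gamma^2$, and let $y$ be a continuous $\RNn$-valued function with $\sup_B|y|\le M\gamma$. Then
\[
\Bigl|\int_B\Bigl(G(\mu+y)-G(\mu)-\A[\mu,y]-\tfrac12\A[y,y]\Bigr)\Bigr|\le CM^2\kappa\gamma\sup_B|y| .
\]
\end{lem}

\begin{proof}
For matrices $z,y$, Lemma~\ref{lem:G}\ref{Gb}, \eqref{eq:E1} and \eqref{eq:E2} give
\begin{align*}
\bigl|G(z+y)-G(z)-\A[z,y]-\tfrac12\A[y,y]\bigr|&=\Bigl|\int_0^1\bigl(G'(z+ty)-\A(z+ty)\bigr)\cdot y\id t\Bigr|\\
&\le|y|\bigl(\kappa|z|+\kappa|y|+2K_\kappa E_p(z)+2K_\kappa|y|^2\bigr).
\end{align*}
Take $z=\mu^a$ and integrate, using \eqref{eq:E3} and $K_\kappa\gamma^2\le\kappa\gamma$. If $p=1$, the singular parts of $G(\mu+y)$ and $G(\mu)$ cancel, and the remaining singular term is at most $C|\mu^s|(B)\sup_B|y|\le CM\gamma^2\sup_B|y|$. Since $\gamma\le\kappa$, the claim follows.
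\end{proof}

\section{Partial regularity for $Du$}\label{sec:Du}

Let $u$ be an $\omega$-minimizer with constant $R_0$. Its \emph{excess} relative to a matrix $A$ is
\[
\E(x,R,A):=\fint_{B(x,R)}E_p\Bigl(\frac{Du-A}{1+|A|}\Bigr).
\]
Subsections~\ref{ss:EL}--\ref{ss:decay} apply to all $p\in[1,2)$.

\subsection{Euler--Lagrange inequality}\label{ss:EL}
In this subsection and the next, let $0<\delta\le\frac18$ and $\kappa:=\delta^{2n+1}$. We fix a ball $B(x_0,R)\Subset\Omega$ with $R<R_0$, an admissible $A$ and a number $\gamma$ such that
\begin{equation}\label{eq:small}
\E(x_0,R,A)\le\gamma^2,\qquad\omega(R)\le\kappa^2\gamma^2,\qquad0<\gamma\le\kappa/K_\kappa .
\end{equation}
The constants $C$ do not depend on $\delta$, $\kappa$, $\gamma$, $A$ or the ball. With $\lambda,G,\A$ as in \eqref{eq:G}, define
\[
v(x):=\frac{u(x_0+Rx)-RAx}{\lambda R},\qquad x\in B_1 .
\]
By \eqref{eq:small} and \eqref{eq:E3},
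\begin{equation}\label{eq:v}
\int_{B_1}E_p(Dv)\le C\gamma^2,\qquad\int_{B_1}|Dv|\le C\gamma .
\end{equation}
For $\varphi\in X_c(B_1,\R^N)$, test \eqref{eq:min} with $\lambda R\,\varphi((\cdot-x_0)/R)$ and divide by $\lambda^pR^n$. The linear term in $G$ does not contribute, since $\int_{B_1}D\varphi=0$; note that $G^\infty(z)=F^\infty(z)-F'(A)\cdot z$ if $p=1$. As $\lambda^{-p}(1+|A+\lambda z|^p)\le C(1+E_p(z))$, we obtain
\begin{equation}\label{eq:vmin}
\int_{B_1}\bigl(G(Dv)-G(Dv+D\varphi)\bigr)\le C\kappa^2\gamma^2\Bigl(1+\int_{B_1}E_p(D\varphi)\Bigr).
\end{equation}

\begin{lem}\label{lem:EL}
For every $\varphi\in C_c^\infty(B_1,\R^N)$,
\[
\Bigl|\int_{B_1}\A[Dv,\nabla\varphi]\Bigr|\le C\kappa\gamma\sup|\nabla\varphi| .
\]
\end{lem}

\begin{proof}
Assume that $\sup|\nabla\varphi|=1$ and put $t=\kappa\gamma$. By \eqref{eq:vmin} and Lemma~\ref{lem:exp} with $\mu=Dv$ and $y=\pm t\nabla\varphi$,
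\[
-Ct^2\le\int_{B_1}\bigl(G(Dv\pm t\nabla\varphi)-G(Dv)\bigr)\le\pm t\int_{B_1}\A[Dv,\nabla\varphi]+Ct^2 .
\]
Now divide by $t$.
\end{proof}

\subsection{Approximation by mollification}

\begin{prop}\label{prop:approx}
Under the assumptions \eqref{eq:small}, the mollification $w:=v_\delta$ satisfies
\begin{gather}
\sup_{B_{1/2}}\bigl(|\nabla w|+|\nabla^2w|\bigr)\le C\gamma,\label{eq:smooth}\\
\int_{B_{1/4}}E_p(Dv-\nabla w)\le C\delta\gamma^2 .\label{eq:close}
\end{gather}
\end{prop}

\begin{proof}
\emph{Proof of \eqref{eq:smooth}.} Let $x\in B_{3/4}$, let $b\in\R^N$ be a unit vector, and let $\partial^k$ be a partial derivative of order at most $n$. The test map $\varphi=(\partial^k\zeta_\delta)(x-\cdot)\,b$ is supported in $B_1$ and satisfies $|\nabla\varphi|\le C\delta^{-2n-1}=C/\kappa$. By Lemma~\ref{lem:EL},
\[
|b\cdot\partial^k\Lop w(x)|=\Bigl|\int_{B_1}\A[Dv,\nabla\varphi]\Bigr|\le C\gamma .
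\]
Also $\|\nabla w\|_{L^1(B_{3/4})}\le\int_{B_1}|Dv|\le C\gamma$. Lemma~\ref{lem:linear}, which applies by Lemma~\ref{lem:G}\ref{Ga} and \ref{Gd}, gives \eqref{eq:smooth}.

\smallskip
\emph{Proof of \eqref{eq:close}.} From now on, integrals without a domain are over $B_{1/2}$. Put $f:=v-w$ and consider the positive measure
\[
\tau:=E_p(Df)+E_p(f/\delta)\quad\text{on }B_{1/2}.
\]
By \eqref{eq:v}, \eqref{eq:smooth} and Lemma~\ref{lem:moll}, we have $\tau(B_{1/2})\le C\gamma^2$. In particular, \eqref{eq:E3} applied to $f/\delta$ gives
\begin{equation}\label{eq:fL1}
\int|f|\le C\delta\gamma .
\end{equation}
The set $B_{1/2}\setminus B_{1/4}$ contains at least $1/(8\delta)$ disjoint annuli of the form $B_{r+\delta}\setminus B_r$. One of them, $S=B_{r+\delta}\setminus B_r$, therefore satisfies $\tau(S)\le C\delta\gamma^2$. Take $\eta\in C_c^\infty(B_{r+\delta})$ with $0\le\eta\le1$, $\eta=1$ on $B_r$ and $|\nabla\eta|\le2/\delta$, and put
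\[
\varphi:=\eta f,\qquad\psi:=(1-\eta)f .
\]
By the product rule and \eqref{eq:E2}, we have $E_p(D\varphi)+E_p(D\psi)\le C\tau$ as measures.

The measure $G(D\varphi)+G(D\psi)-G(Df)$ vanishes outside $S$. On $S$ it is bounded by $C\tau$, by Lemma~\ref{lem:G}\ref{Ga}. Since $\varphi=f$ on $B_{1/4}$, Lemma~\ref{lem:G}\ref{Gc} yields
\begin{equation}\label{eq:qc}
c\int_{B_{1/4}}E_p(Df)\le\int G(D\varphi)\le\int\bigl(G(Df)-G(D\psi)\bigr)+C\delta\gamma^2 .
\end{equation}
Apply Lemma~\ref{lem:exp} on $B_{1/2}$ with $y=\nabla w$, once to $\mu=Df$ and once to $\mu=D\psi$, and subtract. As $f+w=v$ and $\psi+w=v-\varphi$, the result is
\[
\int\bigl(G(Df)-G(D\psi)\bigr)\le\int\bigl(G(Dv)-G(Dv-D\varphi)\bigr)-\int\A[D\varphi,\nabla w]+C\kappa\gamma^2 .
\]
The first integral on the right is at most $C\kappa^2\gamma^2$, by \eqref{eq:vmin}. The second equals $\int\varphi\cdot\Lop w$, so its absolute value is at most $C\delta\gamma^2$, by \eqref{eq:smooth} and \eqref{eq:fL1}. Since $\kappa\le\delta$, the estimate \eqref{eq:close} follows from \eqref{eq:qc}.
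\end{proof}

\subsection{Excess decay estimate}\label{ss:decay}

\begin{prop}\label{prop:decay}
For every $\alpha\in(0,1)$ there are $\sigma\in(0,\frac14]$, $\kappa,\gamma_*\in(0,1)$ and $C_*\ge1$ with the following property. Let $B(x_0,R)\Subset\Omega$ with $R<R_0$, let $A$ be admissible, and suppose that
\[
\E(x_0,R,A)\le\gamma^2,\qquad\omega(R)\le\kappa^2\gamma^2,\qquad0<\gamma\le\gamma_* .
\]
Then there is $A'\in\RNn$ such that
\[
|A'-A|\le C_*(1+|A|)\gamma,\qquad\E(x_0,\sigma R,A')\le\sigma^{2\alpha}\gamma^2 .
\]
\end{prop}

\begin{proof}
Let $C_*\ge1$ be a constant for which \eqref{eq:smooth} holds. For $\sigma\in(0,\frac14]$, put
\[
\delta=\sigma^{n+2},\qquad\kappa=\delta^{2n+1},\qquad\gamma_*=\min\Bigl\{\frac\kappa{K_\kappa},\frac1{2C_*}\Bigr\}.
\]
Then \eqref{eq:small} holds. With $v,w$ as above, let $A':=A+\lambda\nabla w(0)$. By \eqref{eq:smooth} we have $|A'-A|\le C_*\lambda\gamma\le\lambda/2$, and hence $1+|A'|\ge\lambda/2$. From \eqref{eq:E1}, \eqref{eq:E2} and Proposition~\ref{prop:approx} we get
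\begin{align*}
\E(x_0,\sigma R,A')&\le4\fint_{B_\sigma}E_p\bigl(Dv-\nabla w(0)\bigr)\\
&\le8\fint_{B_\sigma}E_p(Dv-\nabla w)+8\sup_{B_\sigma}|\nabla w-\nabla w(0)|^2\\
&\le C(\sigma^{-n}\delta+\sigma^2)\gamma^2=2C\sigma^2\gamma^2 .
\end{align*}
As $C$ is independent of $\sigma$, we can fix $\sigma$ so that $2C\sigma^2\le\sigma^{2\alpha}$.
\end{proof}

\subsection{Iteration}\label{ss:iteration}
Call $x_0\in\Omega$ a \emph{good point} if $\lim_{r\to0}\E(x_0,r,A_0)=0$ for some matrix $A_0$. By \eqref{eq:E1} and the differentiation theorem for measures, $\Le^n$-almost every point is good, with $A_0$ the density of $Du$ at that point. We will also use the obvious bound
\begin{equation}\label{eq:move}
\E(x,R,A_0)\le2^n\E(x_0,2R,A_0)\qquad\text{for }x\in B(x_0,R).
\end{equation}
From here on, $C$ may depend on all the quantities that have been fixed, but not on $x$, $r$ or $j$.

\begin{proof}[Proof of Theorem~\ref{thm:main}]
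It suffices to consider $\alpha\in[\beta,1)$. Let $x_0$ be a good point with matrix $A_0$. Put $m=|A_0|+1$ and take $\sigma,\kappa,\gamma_*,C_*$ from Proposition~\ref{prop:decay}. For $\varepsilon,R>0$ define
\[
\gamma(r):=\varepsilon\Bigl(\frac rR\Bigr)^\alpha+\frac{\sqrt{\omega(r)}}\kappa,\qquad
\Gamma(r):=\int_0^r\frac{\gamma(t)}t\id t=\frac\varepsilon\alpha\Bigl(\frac rR\Bigr)^\alpha+\frac{\Xi_{\frac12}(r)}\kappa .
\]
By \ref{o2}, the function $\gamma(r)/r^\alpha$ is nonincreasing, and hence so is $\gamma(r)/r$. It follows that $\Gamma(tr)\le t\Gamma(r)$ for $t\ge1$, and that $\Gamma(r)-\Gamma(\sigma r)\ge(1-\sigma)\gamma(r)$. With $r_j:=\sigma^jR$ and $\gamma_j:=\gamma(r_j)$ we thus have
\begin{equation}\label{eq:gamma}
\sigma^\alpha\gamma_j\le\gamma_{j+1},\qquad\omega(r_j)\le\kappa^2\gamma_j^2,\qquad\sum_{i\ge j}\gamma_i\le2\Gamma(r_j).
\end{equation}
Using \ref{o3}, choose first $\varepsilon$ and then $R<R_0$ so small that $B(x_0,2R)\Subset\Omega$ and
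\[
2\Gamma(R)\le\min\Bigl\{\gamma_*,\frac1{C_*(1+m)}\Bigr\},\qquad2^n\E(x_0,2R,A_0)\le\varepsilon^2 .
\]

Fix $x\in B(x_0,R)$. We construct matrices $A_1,A_2,\dots$, depending on $x$, such that for all $j\ge0$
\begin{equation}\label{eq:induction}
\E(x,r_j,A_j)\le\gamma_j^2,\qquad|A_{j+1}-A_j|\le C_*(1+m)\gamma_j .
\end{equation}
The first inequality holds for $j=0$ by \eqref{eq:move}. Suppose that $A_0,\dots,A_j$ have been found. By \eqref{eq:gamma}, we have $|A_j-A_0|\le2C_*(1+m)\Gamma(R)\le1$, so $A_j$ is admissible, and also $\gamma_j\le\gamma_*$. Proposition~\ref{prop:decay} then provides $A_{j+1}$.

By \eqref{eq:gamma} and \eqref{eq:induction}, the $A_j$ converge to a matrix $P(x)$, and $|P(x)-A_j|\le C\Gamma(r_j)$. By \eqref{eq:E3}, we have $\fint_{B(x,r_j)}|Du-A_j|\le C\gamma_j\le C\Gamma(r_j)$. Comparing a radius $r\in(r_{j+1},r_j]$ with $r_j$, we conclude that
\begin{equation}\label{eq:campanato}
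\fint_{B(x,r)}|Du-P(x)|\le C\Gamma(r)\qquad\text{for }x\in B(x_0,R),\ 0<r\le R .
\end{equation}
Hence the gradients of the mollifications of $u$ converge to $P$ uniformly on $B(x_0,R)$. So $u$ is $C^1$ on this ball, with gradient $P$. For distinct $x,x'\in B(x_0,R/4)$ and $r=|x-x'|$ we have $B(x',r)\subset B(x,2r)$, and \eqref{eq:campanato} gives
\begin{align*}
|P(x)-P(x')|&\le2^n\fint_{B(x,2r)}|Du-P(x)|+\fint_{B(x',r)}|Du-P(x')|\\
&\le C\Gamma(r)\le C\bigl(r^\alpha+\Xi_{\frac12}(r)\bigr).
\end{align*}

Let $\Omega\setminus S_u$ be the largest open set on which $u$ has a $C^1$ representative. We have shown that it contains all good points, so $S_u$ is a null set. Conversely, each point of $\Omega\setminus S_u$ is good. The last estimate therefore holds near each such point, for every $\alpha$.
\end{proof}

\section{Partial regularity for $u$}\label{sec:u}

Without the Dini condition the matrices $A_j$ may be unbounded. For $p>1$ this does not stop the iteration, because every matrix is admissible, and it is enough to bound their growth. We use Morrey's lemma \cite[Theorem~7.19]{GT01}: if $U$ is open, $u\in W^{1,1}(U)$, $0<\alpha<1$ and $\fint_{B(x,r)}|\nabla u|\le Cr^{\alpha-1}$ for all balls $B(x,r)\subset U$, then $u\in C^{0,\alpha}_{loc}(U)$.

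\begin{proof}[Proof of Theorem~\ref{thm:holder}]
Take $\sigma,\kappa,\gamma_*,C_*$ from Proposition~\ref{prop:decay} with exponent $\frac12$. Let $x_0$ be a good point with matrix $A_0$. Choose $R<R_0$ with $B(x_0,2R)\Subset\Omega$, $2^n\E(x_0,2R,A_0)\le\gamma_*^2$ and $\omega(R)\le\kappa^2\gamma_*^2$. Put $r_j=\sigma^jR$ and
\[
\gamma_0=\gamma_*,\qquad\gamma_{j+1}=\max\Bigl\{\sigma^{1/2}\gamma_j,\ \kappa^{-1}\sqrt{\omega(r_{j+1})}\Bigr\}.
\]
By \ref{o1}, this sequence is nonincreasing and tends to $0$. For each $x\in B(x_0,R)$, the bound \eqref{eq:move} and repeated use of Proposition~\ref{prop:decay} give matrices $A_j$ with
\[
\E(x,r_j,A_j)\le\gamma_j^2,\qquad1+|A_{j+1}|\le(1+C_*\gamma_j)(1+|A_j|).
\]
Now let $\alpha\in(0,1)$. We have $1+C_*\gamma_j\le\sigma^{\alpha-1}$ for all but finitely many $j$, so $1+|A_j|\le Cr_j^{\alpha-1}$ uniformly in $x$. By \eqref{eq:E3},
\[
\fint_{B(x,r_j)}|\nabla u|\le C(1+|A_j|)\le Cr_j^{\alpha-1}.
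\]
The bound extends to all radii $r\le R$ by comparison with the next larger $r_j$. Morrey's lemma gives $u\in C^{0,\alpha}_{loc}(B(x_0,R),\R^N)$. The radius $R$ was chosen independently of $\alpha$, so we may take for $\Omega\setminus S_u'$ the union of these balls over all good points $x_0$.
\end{proof}

\begin{thebibliography}{BGIK22}

\bibitem[AF87]{AF87} E.~Acerbi and N.~Fusco, A regularity theorem for minimizers of quasiconvex integrals, \emph{Arch. Ration. Mech. Anal.} 99 (1987), 261--281.

\bibitem[AFP00]{AFP00} L.~Ambrosio, N.~Fusco and D.~Pallara, \emph{Functions of Bounded Variation and Free Discontinuity Problems}, Oxford University Press, 2000.

\bibitem[AG88]{AG88} G.~Anzellotti and M.~Giaquinta, Convex functionals and partial regularity, \emph{Arch. Ration. Mech. Anal.} 102 (1988), 243--272.

\bibitem[BGIK22]{BGIK} M.~B\"arlin, F.~Gmeineder, C.~Irving and J.~Kristensen, $\mathcal A$-harmonic approximation and partial regularity, revisited, arXiv:2212.12821.

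\bibitem[CFM98]{CFM98} M.~Carozza, N.~Fusco and G.~Mingione, Partial regularity of minimizers of quasiconvex integrals with subquadratic growth, \emph{Ann. Mat. Pura Appl.} 175 (1998), 141--164.

\bibitem[Dac08]{Dac08} B.~Dacorogna, \emph{Direct Methods in the Calculus of Variations}, 2nd ed., Springer, 2008.

\bibitem[DGG00]{DGG00} F.~Duzaar, A.~Gastel and J.~F.~Grotowski, Partial regularity for almost minimizers of quasi-convex integrals, \emph{SIAM J. Math. Anal.} 32 (2000), 665--687.

\bibitem[DGK05]{DGK05} F.~Duzaar, J.~F.~Grotowski and M.~Kronz, Regularity of almost minimizers of quasi-convex variational integrals with subquadratic growth, \emph{Ann. Mat. Pura Appl.} 184 (2005), 421--448.

\bibitem[DK02]{DK02} F.~Duzaar and M.~Kronz, Regularity of $\omega$-minimizers of quasi-convex variational integrals with polynomial growth, \emph{Differential Geom. Appl.} 17 (2002), 139--152.

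\bibitem[EG87]{EG87} L.~C.~Evans and R.~F.~Gariepy, Blowup, compactness and partial regularity in the calculus of variations, \emph{Indiana Univ. Math. J.} 36 (1987), 361--371.

\bibitem[Eva86]{Eva86} L.~C.~Evans, Quasiconvexity and partial regularity in the calculus of variations, \emph{Arch. Ration. Mech. Anal.} 95 (1986), 227--252.

\bibitem[FM08]{FM08} M.~Foss and G.~Mingione, Partial continuity for elliptic problems, \emph{Ann. Inst. H. Poincar\'e Anal. Non Lin\'eaire} 25 (2008), 471--503.

\bibitem[GK19]{GK19} F.~Gmeineder and J.~Kristensen, Partial regularity for BV minimizers, \emph{Arch. Ration. Mech. Anal.} 232 (2019), 1429--1473.

\bibitem[GT01]{GT01} D.~Gilbarg and N.~S.~Trudinger, \emph{Elliptic Partial Differential Equations of Second Order}, Springer, 2001.

\bibitem[ILR26]{ILR26} C.~Irving, Z.~Li and B.~Rai\c{t}\u{a}, Partial regularity for $\mathscr A$-quasiconvex variational problems of linear growth, arXiv:2604.07538.

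\bibitem[Li22]{Li22} Z.~Li, Partial regularity for $\omega$-minimizers of quasiconvex functionals, \emph{Calc. Var. Partial Differential Equations} 61 (2022), Paper No.~178. Section numbers refer to arXiv:2201.11044.

\bibitem[Sch14]{Sch14} T.~Schmidt, Partial regularity for degenerate variational problems and image restoration models in BV, \emph{Indiana Univ. Math. J.} 63 (2014), 213--279.

\bibitem[SS82]{SS82} R.~Schoen and L.~Simon, A new proof of the regularity theorem for rectifiable currents which minimize parametric elliptic functionals, \emph{Indiana Univ. Math. J.} 31 (1982), 415--434.

\end{thebibliography}

\end{document}
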